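\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{\upsilon}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mP}{\mathfrak{P}}
\newcommand{\mQ}{\mathfrak{Q}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Sums of consecutive like powers]{On sums of consecutive like powers:\\
a short proof of a theorem of Patel and Siksek}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exponential equation, Bernoulli polynomial, Frobenius element}
\subjclass[2020]{Primary 11D61, Secondary 11B68}

\begin{abstract}
Fix an even $k \ge 2$ and an integer $r \ne 0$. Patel and Siksek proved
that the lengths $d$ for which $x^k+(x+r)^k+\cdots+(x+(d-1)r)^k$ can be a
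perfect power have natural density $0$. The main difficulty is to find an
automorphism that moves every root of the Bernoulli polynomial $B_k$.
We give a short proof by showing that, for a suitable sign, any Frobenius
element at $3$ over $\Q(\sqrt{\pm 3})$ does this, because $-1$ is not a
square modulo $3$.
\end{abstract}
\maketitle

\section{Introduction}

Euler's identity $3^3+4^3+5^3=6^3$ is an early example of a sum of
consecutive like powers that is itself a perfect power. Much of the modern
work on such sums fixes the exponent and the number of terms, and asks for
all solutions. Among sums of $2$ to $50$ consecutive cubes, for instance,
Stroeker \cite{Stroeker} found the squares, and Bennett, Patel and Siksek
\cite{BPS} found all the perfect powers. Many more results of this kind are
collected in the survey \cite{Survey}.

\medskip

One can also let the number of terms vary, and ask how often the equation
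\begin{equation}\label{eqn:main}
x^k+(x+r)^k+\cdots+(x+(d-1)r)^k=y^n,\qquad x,~y,~n \in \Z, \quad n \ge 2
\end{equation}
is soluble. For $k=2$ and $r=1$, Zhang and Bai \cite{ZB} ruled out every $d$
that is divisible exactly once by some prime $q \equiv \pm 5 \pmod{12}$.
This excludes almost all $d$. Patel and Siksek \cite{PS} reached the same
conclusion for every even exponent.

\begin{thm}[Patel and Siksek]\label{thm:main}
Fix an even integer $k \ge 2$ and an integer $r \ne 0$. The set $\cA_{k,r}$
of those $d \ge 2$ for which \eqref{eqn:main} is soluble satisfies
\[
\lim_{X \to \infty} \frac{\#\{d \in \cA_{k,r} \; : \; d \le X\}}{X}=0.
\]
\end{thm}

The parity of $k$ matters: when $k$ and $d$ are odd, a progression centred
at $0$ gives the sum $0$. Gy\H{o}ry, Patel, Pint\'er and Siksek \cite{GPPS}
have recently obtained a character-twisted analogue under an irreducibility
hypothesis, and Pint\'er \cite{Pinter} has related density results for
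$1^k+\cdots+x^k$. The only earlier proof of Theorem~\ref{thm:main} that we
know of is the original one.

We give a simpler proof. As in \cite{PS}, the theorem is reduced to finding
an automorphism that moves every root of the Bernoulli polynomial $B_k$.
To find one, Patel and Siksek compute the $2$-adic Newton polygon of $B_k$
from congruences for binomial coefficients, split off an irreducible factor
over $\Q_2$, and apply a counting lemma on transitive groups with a cyclic
quotient. We work at the prime $3$, where none of these steps is needed.
The automorphism can be specified in advance, and a comparison of two
leading terms shows that it works. This new argument is in
Sections~\ref{sec:three} and~\ref{sec:end}. The reduction, in
Sections~\ref{sec:Bernoulli} and~\ref{sec:Galois}, is due to Patel and
Siksek. We prove it in full, with a small change that avoids their appeal
to the theorem of Brillhart \cite{Brillhart} and Dilcher \cite{Dilcher2}
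that $B_k$ is squarefree.

\section{Classical facts about Bernoulli numbers and polynomials}
\label{sec:Bernoulli}

We write $\ord_q$ for the $q$-adic valuation. If $\mP$ is a prime of a
number field, an element is \emph{$\mP$-integral} if it lies in the local
ring at $\mP$. Congruences modulo powers of $\mP$ are taken in that ring.

The Bernoulli numbers $b_j \in \Q$ and polynomials $B_k$ are given by
\[
\frac{t}{e^t-1}=\sum_{j \ge 0} b_j \frac{t^j}{j!},
\qquad
B_k(t)=\sum_{j=0}^k \binom{k}{j} b_{k-j}\, t^j .
\]
We use the following standard facts
\cite[Sections 24.2, 24.4, 24.10]{Dilcher}. First,
\begin{equation}\label{eqn:numbers}
\begin{gathered}
b_0=1, \qquad b_1=-1/2, \qquad b_j=0 \quad \text{for odd $j \ge 3$},\\
\ord_3(b_j)=-1 \quad \text{for even $j \ge 2$},
\end{gathered}
\end{equation}
where the second line is part of the von Staudt--Clausen theorem.
Secondly, for $k \ge 1$,
\begin{equation}\label{eqn:identities}
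B_k(t+1)-B_k(t)=kt^{k-1}, \qquad B_k^\prime(t)=kB_{k-1}(t).
\end{equation}

\subsection*{An obstruction to being a perfect power}

\begin{lem}[{cf.\ \cite[Lemma 2.3]{PS}}]\label{lem:criterion}
Fix $k \ge 2$ and $r \ne 0$, and let $q$ be a prime that is sufficiently
large in terms of $k$ and $r$. If $B_k$ has no root modulo $q$ and
$\ord_q(d)=1$, then \eqref{eqn:main} is insoluble.
\end{lem}
\begin{proof}
Put $F=B_{k+1}/(k+1)$, so that $F(t+1)-F(t)=t^k$ and $F^\prime=B_k$.
Take $q$ so large that $1/r$ and the coefficients of $F$ are $q$-integral.
Let $x \in \Z$ and $u=x/r$. Telescoping, and then expanding in powers of
$d$, we get
\[
\sum_{i=0}^{d-1}(x+ir)^k=r^k\bigl(F(u+d)-F(u)\bigr)
\equiv r^k d\, B_k(u) \pmod{q^2}.
\]
Both $r$ and $B_k(u)$ are units at $q$. The sum therefore has valuation
exactly $1$, and cannot equal $y^n$ with $n \ge 2$.
\end{proof}

\section{An automorphism that moves every root}\label{sec:Galois}

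The primes needed in Lemma~\ref{lem:criterion} come from the following
statement, which is equivalent to \cite[Proposition 3.1]{PS}. Our proof of
it is in Section~\ref{sec:end}.

\begin{prop}\label{prop:Galois}
For every even $k \ge 2$ there are a finite Galois extension $L/\Q$
containing the roots of $B_k$, and an element $\mu \in \Gal(L/\Q)$, such
that $\mu(\alpha) \ne \alpha$ for every root $\alpha$ of $B_k$.
\end{prop}

\subsection*{Frobenius elements}
Let $L/K$ be a Galois extension of number fields and $\mP$ a prime of $L$.
Let $N$ be the size of the residue field of the prime of $K$ below $\mP$.
A \emph{Frobenius element at $\mP$} is an element $\mu \in \Gal(L/K)$ with
$\mu(\mP)=\mP$ and
\[
\mu(z) \equiv z^N \pmod{\mP} \qquad
\text{for all $\mP$-integral $z \in L$}.
\]
We need two textbook results, both of which are also used in \cite{PS}.
\begin{itemize}
\item There is a Frobenius element at every prime $\mP$, whether or not
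$\mP$ is ramified \cite[Chapter I, (9.4)]{Neukirch}.
\item (Chebotarev \cite[Chapter VII, (13.4)]{Neukirch}.) Let $K=\Q$ and
$\mu \in \Gal(L/\Q)$. The primes $q$ such that $\mu$ is a Frobenius element
at some prime above $q$ have positive Dirichlet density. In particular, the
sum of their reciprocals diverges.
\end{itemize}

\subsection*{Deducing Theorem~\ref{thm:main} from
Proposition~\ref{prop:Galois}}
Take $L$ and $\mu$ as in the proposition. Let $\cS$ be the set of primes $q$
such that $\mu$ is a Frobenius element at some prime $\mQ$ above $q$.
After deleting finitely many primes from $\cS$, we may assume that each
$q \in \cS$ is large enough for Lemma~\ref{lem:criterion}, and that for each
root $\alpha$ of $B_k$, the number $\alpha$ is $\mQ$-integral and the
non-zero number $\mu(\alpha)-\alpha$ is a unit at $\mQ$. By Chebotarev's
theorem, $\sum_{q \in \cS} 1/q=\infty$.

Suppose that $B_k(a) \equiv 0 \pmod{q}$ for some $q \in \cS$ and $a \in \Z$.
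Since $B_k$ is monic and splits in $L$, one of its roots satisfies
$\alpha \equiv a \pmod{\mQ}$. Then
\[
\mu(\alpha) \equiv \alpha^q \equiv a^q \equiv a \equiv \alpha \pmod{\mQ},
\]
which we have excluded. So $B_k$ has no root modulo any $q \in \cS$, and
Lemma~\ref{lem:criterion} gives $\ord_q(d) \ne 1$ for all $d \in \cA_{k,r}$
and $q \in \cS$.

We finish with a standard sieve (compare Niven \cite{Niven}). The condition
$\ord_q(d) \ne 1$ removes $q-1$ residue classes modulo $q^2$. By the Chinese
remainder theorem, for any finite $T \subset \cS$ the upper density of
$\cA_{k,r}$ is at most
\[
\prod_{q \in T}\Bigl(1-\frac{q-1}{q^2}\Bigr)
\le \exp\Bigl(-\sum_{q \in T}\frac{1}{2q}\Bigr).
\]
This tends to $0$ as $T$ exhausts $\cS$. \qed

\section{The even Bernoulli polynomials modulo $3$}\label{sec:three}

\begin{lem}\label{lem:three}
For even $k \ge 2$ we can write $3B_k=g+3h$, where
\begin{enumerate}
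\item[(i)] $g \in \Z[t]$ has leading term $\varepsilon t^m$, with
$\varepsilon=\pm 1$, $m$ even and $0 \le m<k$;
\item[(ii)] $h$ is monic of degree $k$, with $3$-integral coefficients;
\item[(iii)] $g$ has no root modulo $3$.
\end{enumerate}
\end{lem}
\begin{proof}
The coefficient of $t^j$ in $3B_k$ is $3\binom{k}{j}b_{k-j}$. By
\eqref{eqn:numbers} it is always $3$-integral, it is a unit at $3$ when
$j=0$, and it is divisible by $3$ when $j$ is odd or $j=k$. Let $g$ be the
polynomial with coefficients in $\{-1,0,1\}$ that is congruent to $3B_k$
modulo $3$, and let $h=B_k-g/3$. Then (i) and (ii) hold. Multiplying the
first identity in \eqref{eqn:identities} by $3$ gives
$g(t+1) \equiv g(t) \pmod{3}$. Hence
$g(2) \equiv g(1) \equiv g(0) \not\equiv 0 \pmod{3}$, which is (iii).
\end{proof}

\section{End of the proof of Theorem~\ref{thm:main}}\label{sec:end}

\subsection*{Proof of Proposition~\ref{prop:Galois}}
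Take $g$, $h$, $\varepsilon$ and $m$ from Lemma~\ref{lem:three}. Let $L$ be
the splitting field of $(t^2-3\varepsilon)B_k(t)$ over $\Q$, and let $\mP$
be a prime of $L$ above $3$. Put $K=\Q(\sqrt{3\varepsilon})$, and let
$\mu \in \Gal(L/K)$ be any Frobenius element at $\mP$. As $3$ ramifies in
the quadratic field $K$, the prime of $K$ below $\mP$ has residue field
$\F_3$. So a $\mP$-integral $z$ fixed by $\mu$ satisfies
$z \equiv z^3 \pmod{\mP}$. In other words,
\begin{equation}\label{eqn:fixed}
\text{$z$ is $\mP$-integral and $\mu(z)=z$}
\quad \Longrightarrow \quad
z \equiv 0 \text{ or } {\pm 1} \pmod{\mP}.
\end{equation}

Suppose that $\mu$ fixes a root $\alpha$ of $B_k$, and note that
$g(\alpha)=-3h(\alpha)$. If $\alpha$ is $\mP$-integral, then
$g(\alpha) \equiv 0 \pmod{\mP}$. By \eqref{eqn:fixed}, $g$ then has a root
modulo $3$, contrary to (iii).

If $\alpha$ is not $\mP$-integral, then $1/\alpha \equiv 0 \pmod{\mP}$. By
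(i) and (ii) we have $g(\alpha)/\alpha^m \equiv \varepsilon$ and
$h(\alpha)/\alpha^k \equiv 1 \pmod{\mP}$. Since $k-m$ is even, we may form
\[
z=\sqrt{3\varepsilon}\cdot\alpha^{(k-m)/2} \in K(\alpha).
\]
This element is fixed by $\mu$, and
\[
z^2=3\varepsilon\,\alpha^{k-m}
=-\varepsilon\cdot\frac{g(\alpha)/\alpha^m}{h(\alpha)/\alpha^k}
\equiv -1 \pmod{\mP}.
\]
In particular $z$ is $\mP$-integral, so \eqref{eqn:fixed} gives
$z^2 \equiv 0$ or $1 \pmod{\mP}$, a contradiction. This proves
Proposition~\ref{prop:Galois}, and with it Theorem~\ref{thm:main}. \qed

\medskip

\noindent\textbf{Remarks.}
\begin{itemize}
\item The treatment of the integral roots is the one in
\cite[Section 5]{PS}, moved from $2$ to $3$. The saving comes from the
non-integral roots. The choice of $K$ reflects a familiar fact about tame
ramification: a totally ramified extension of $\Q_3$ of even degree contains
exactly one of $\sqrt{3}$ and $\sqrt{-3}$. The same device is not available
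at $2$, since every element of $\F_2$ is a square.
\item For $k=2$ we have $3B_2=-1+3(t^2-t+1/2)$, so $\varepsilon=-1$ and
$L=\Q(\sqrt{3},\sqrt{-3})$. Here $\mu$ fixes $\sqrt{-3}$ and negates
$\sqrt{3}$. Up to finitely many exceptions, $\cS$ consists of the primes
$q \equiv 7 \pmod{12}$, one of the two classes found by Zhang and Bai.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BPS} M.~A. Bennett, V. Patel and S. Siksek,
\emph{Perfect powers that are sums of consecutive cubes},
Mathematika \textbf{63} (2017), 230--249.

\bibitem{Brillhart} J. Brillhart,
\emph{On the Euler and Bernoulli polynomials},
J. Reine Angew. Math. \textbf{234} (1969), 45--64.

\bibitem{Survey} N. Coppola, M. Curc\'o-Iranzo, M. Khawaja, V. Patel and
\"O. \"Ulkem, \emph{Power values of power sums: a survey},
arXiv:2306.05168 (2023).

\bibitem{Dilcher2} K. Dilcher,
\emph{On multiple zeros of Bernoulli polynomials},
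Acta Arith. \textbf{134} (2008), 149--155.

\bibitem{Dilcher} K. Dilcher, \emph{Bernoulli and Euler polynomials},
Chapter 24 of the NIST Handbook of Mathematical Functions,
Cambridge University Press, 2010.

\bibitem{GPPS} K. Gy\H{o}ry, V. Patel, \'A. Pint\'er and S. Siksek,
\emph{On a character-twisted analogue of Sch\"affer's equation},
arXiv:2607.15090 (2026).

\bibitem{Neukirch} J. Neukirch, \emph{Algebraic Number Theory},
Grundlehren Math. Wiss. \textbf{322}, Springer, 1999.

\bibitem{Niven} I. Niven, \emph{The asymptotic density of sequences},
Bull. Amer. Math. Soc. \textbf{57} (1951), 420--434.

\bibitem{PS} V. Patel and S. Siksek,
\emph{On powers that are sums of consecutive like powers},
Res. Number Theory \textbf{3} (2017), Article 2.
Numbering follows arXiv:1607.08418.

\bibitem{Pinter} \'A. Pint\'er,
\emph{Local obstructions and certified computations for perfect powers in
power sums}, arXiv:2610.33567 (2026).

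\bibitem{Stroeker} R.~J. Stroeker,
\emph{On the sum of consecutive cubes being a perfect square},
Compositio Math. \textbf{97} (1995), 295--307.

\bibitem{ZB} Z. Zhang and M. Bai,
\emph{On the Diophantine equation $(x+1)^2+(x+2)^2+\cdots+(x+d)^2=y^n$},
Funct. Approx. Comment. Math. \textbf{49} (2013), 73--77.

\end{thebibliography}

\end{document}
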